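# Stabilizing Linear Delay Systems for All State Delays: Exact Conditions from Models and from Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Designs for time-delay systems usually certify stability up to a prescribed delay bound, by conditions that are only sufficient. We ask when one linear time-invariant (LTI) controller stabilizes $x(k+1)=A_0x(k)+A_1x(k-h)+Bu(k)$ for every unknown constant delay $h$. For almost every system with at least three inputs, this is possible if and only if $A_1$ is Schur stable, however unstable $A_0$ may be. A controller that does not depend on $h$ gives the loop, for every $h$, the nonzero poles of $x(k+1)=A_1x(k-h)$, and its decay rate is optimal for large $h$. With two inputs the same holds outside one case, in which we show that it can fail. In continuous time, almost every system with at least two inputs is stabilized for all state delays by one finite-dimensional controller. Known input delays, a single input, slowly switching delays and noisy data are also treated.

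## 1. Introduction

Data-driven control replaces the model in a synthesis problem by a recorded trajectory [1], [2]. Rueda-Escobedo, Fridman and Schiffer [3] brought this approach to discrete-time systems with uncertain delays. From a record taken at constant delay, their linear matrix inequalities produce a static gain that tolerates all delays up to a prescribed bound $\bar h$. Unknown delays are treated further in [4], [5]. The tests of [3] and [5] for an uncertain delay are only sufficient. When such a test fails, one does not know whether the certificate, the controller structure or the plant is responsible.

For an uncertain *input* delay, the plant imposes a limit. Middleton and Miller [6] proved that an exponentially unstable scalar plant has a finite delay margin that no LTI controller can exceed. For an uncertain *state* delay, the corresponding question is stabilization independent of delay, which goes back at least to Kamen [7]. The analysis problem is well understood [8], but synthesis is not:

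- Feedback over rings [7], [9] and finite spectrum assignment [10] use the delay inside the controller.
- The finite-dimensional compensators of [11] are designed for a given delay.
- Gu and Lee [12] studied finite-dimensional compensators that work for every delay, and derived necessary conditions.
- Lyapunov–Krasovskii designs [13] give sufficient conditions.

Related results concern the simultaneous stabilization of finitely many plants [14] and the benefit of controller memory for that task [15]. To our knowledge, no necessary and sufficient condition was available for general multi-input systems with an unknown state delay.

This paper gives one for almost every such system. The classical ring approach takes the delay as the ring variable and assigns roots in the time variable. We exchange these roles: the time shift is the ring variable, and roots are assigned in the delay variable. The resulting controller does not contain the delay. The contributions are as follows.

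1. In discrete time, we prove that $\rho(A_1)<1$ is necessary and sufficient for stabilization at all delays, under explicit conditions that hold for almost every system with three or more inputs. We also find the optimal decay rate for large delays and identify the exceptional two-input case.
2. In continuous time, we prove that almost every multi-input system has an infinite state-delay margin, in contrast with [6].
3. We give exact finite-dimensional criteria for a known input delay and for nondegenerate single-input systems.
4. We show that one experiment suffices for the design, with an admissible noise level that does not depend on $\bar h$.

Our delays are constant or switch slowly, whereas those of [3] may vary arbitrarily. Section 6.1 shows that this restriction cannot be removed.

Section 2 states the problem. Section 3 gives a closed-loop representation and the assignment theorem behind the design. Section 4 contains the main results, and Section 5 treats varying delays and data. Examples and conclusions follow in Sections 6 and 7. The proofs are collected in the Appendix.

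### 1.1 Notation

The spectral radius is $\rho(\cdot)$, the spectral norm is $\|\cdot\|$, and $^\dagger$ is the Moore–Penrose inverse. The open unit disc is $\mathbb D$, and $\|\cdot\|_\infty$ is the supremum norm on it. Polynomials have real coefficients. A polynomial matrix is *unimodular* if its determinant is a nonzero constant, and its *normal rank* is its largest rank over $\mathbb C$. A square matrix is *cyclic* if its minimal and characteristic polynomials agree. "Almost every" means outside a proper algebraic subset of the parameter space.

## 2. System Class and Objectives

We consider

$$x(k+1)=A_0x(k)+A_1x(k-h)+Bu(k-\ell),\tag{2.1}$$

with $x(k)\in\mathbb R^n$ and $u(k)\in\mathbb R^m$. The state delay $h\in\mathbb Z_{\ge0}$ is unknown and has no known bound. The input delay $\ell\ge0$ is known, and $\nu=\ell+1$. Write $A_1=EC$ with $E\in\mathbb R^{n\times r}$, $C\in\mathbb R^{r\times n}$ and $r=\operatorname{rank}A_1\ge1$.

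Let $d$ be the backward shift. A *controller* is a recursion

$$X(d)u=Y(d)x,\qquad X,Y\text{ polynomial matrices},\quad X(0)=I.$$

Every finite-dimensional LTI state feedback has this form, apart from hidden modes, which can only add poles. Define

$$\mathcal U(d,\zeta)=\begin{bmatrix}I-dA_0-\zeta A_1&-d^\nu B\\-Y(d)&X(d)\end{bmatrix},\qquad p(d,\zeta)=\det\mathcal U(d,\zeta).$$

The nonzero closed-loop poles at delay $h$ are the reciprocals of the zeros of $p(d,d^{h+1})$. Let $\rho_h$ be their largest modulus, or $0$ if there are none. The loop is exponentially stable exactly when $\rho_h<1$. A controller is *uniformly stabilizing* if $p(d,\zeta)\ne0$ for $|d|\le1$, $|\zeta|\le1$. This implies stability for every $h$.

**Problem 2.1.** Decide whether one controller stabilizes (2.1) for every $h\ge0$. If so, construct one with the best decay rate for large $h$.

The conditions we need involve

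$$\Pi(d,\lambda)=\begin{bmatrix}I-dA_0&B&E\\C&0&\lambda I\end{bmatrix},\qquad q(d)=\operatorname{rank}\begin{bmatrix}I-dA_0&B\\C&0\end{bmatrix}-n.$$

**Assumption 2.2.**

1. The pair $(A_0,B)$ is controllable.
2. $\operatorname{rank}\Pi(d,\lambda)=n+r$ for all $(d,\lambda)\in\mathbb C^2$.
3. The matrix $CE$ is cyclic.

For $\lambda\neq0$, item 2 reads $\operatorname{rank}[I-dA_0-\lambda^{-1}A_1,\ B]=n$. This is the Hautus test with the delay treated as an independent variable. Some results also use the following condition.

**Assumption 2.3.** $q(d)\ge\min(2,r)$ for every real $d\ne0$, and $q(d)\ge\min(3,r)$ for some $d\in\mathbb C$.

If $A_1$ is invertible, then $q(d)=\operatorname{rank}B$. Neither assumption limits the size of $A_0$ or $A_1$, and neither requires the delayed term to lie in the range of $B$.

**Proposition 2.4 (Genericity).** Fix $n$, $m$ and $1\le r\le n$. If $m\ge2$, almost every $(A_0,B,E,C)$ satisfies Assumption 2.2. If $m\ge3$, almost every $(A_0,B,E,C)$ also satisfies Assumption 2.3.

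## 3. Closed-Loop Representation and Assignment in the Delay Variable

For any controller, the loop around the delay is described by

$$T(d)=\begin{bmatrix}C&0\end{bmatrix}\mathcal U(d,0)^{-1}\begin{bmatrix}E\\0\end{bmatrix}.$$

It satisfies

$$p(d,\zeta)=p(d,0)\det\big(I-\zeta T(d)\big),\qquad T(0)=CE.\tag{3.1}$$

The next lemma is a form of the Youla parametrization.

**Lemma 3.1 (Closed-Loop Representation).** Let $(A_0,B)$ be controllable. There is a controller $(X_0,Y_0)$ with $p(d,0)\equiv1$. The first block row of its $\mathcal U(d,0)^{-1}$ has the form $[\Phi,\ d^\nu N]$ with $\Phi,N$ polynomial. With $F=C\Phi E$ and $G=CN$, the following statements hold.

1. $F\equiv C(I-dA_0)^{-1}E \pmod{d^\nu}$ and $G(0)=CB$. For all $d,\lambda$,
$$\operatorname{rank}[\lambda I-F(d),\ G(d)]=\operatorname{rank}\Pi(d,\lambda)-n,\qquad\operatorname{rank}G(d)=q(d).$$
2. Every controller has $T=F+d^\nu GQ$ for a real rational $Q$ whose poles are zeros of $p(d,0)$.
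3. Every polynomial $Q$ is realized, with $p(d,0)\equiv1$, by
$$X=X_0+d^\nu QE^\dagger B,\qquad Y=Y_0+QE^\dagger(I-dA_0).\tag{3.2}$$

Thus $T$ has the form of a closed-loop state matrix over the ring $\mathbb R[d]$. Morse [9] showed that characteristic polynomials which split into linear factors can be assigned over this ring. That is not enough in discrete time, because causality forces the gain to vanish at $d=0$ and the target need not split. The usual reduction to one input can also fail over $\mathbb R[d]$ [17]. The following theorem handles both difficulties. Its proof uses a chain of vectors as in Heymann's lemma [16].

**Theorem 3.2 (Assignment in the Delay Variable).** Let $F$ and $G$ be polynomial matrices of sizes $r\times r$ and $r\times m$. Suppose that $(F(d),G(d))$ is controllable for every $d\in\mathbb C$ and that $F(0)$ is cyclic. Let $\nu\ge1$, and let $\chi(d,\lambda)$ be a polynomial, monic of degree $r$ in $\lambda$, with $\chi\equiv\det(\lambda I-F)\pmod{d^\nu}$. Assume one of the following:

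- **(a)** $\chi(d,\cdot)$ has a real root for every real $d$;
- **(b)** $\operatorname{rank}G(d)\ge\min(2,r)$ for every real $d\ne0$, and $G$ has normal rank at least $\min(3,r)$.

Then there is a polynomial $Q$ with $\det(\lambda I-F-d^\nu GQ)=\chi$.

## 4. Exact Conditions for Stabilization at All Delays

We start with a limit that holds without any assumption.

**Theorem 4.1 (Limit of Every Controller).** For every system (2.1) and every controller,

$$\liminf_{h\to\infty}\rho_h^{\,h+1}\ge\rho(A_1).$$

If $\rho(A_1)\ge1$, each controller stabilizes (2.1) for at most finitely many $h$.

The main result says that this limit is attained.

**Theorem 4.2 (Stabilization for All Delays).** Let $\ell=0$ and let Assumption 2.2 hold. Suppose that $CE$ has a real eigenvalue or that Assumption 2.3 holds. Then there is a controller with

$$p(d,\zeta)=\det(I-\zeta A_1).\tag{4.1}$$

It achieves $\rho_h^{\,h+1}=\rho(A_1)$ for every $h\ge0$. Consequently, the following are equivalent:

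1. some controller stabilizes (2.1) for infinitely many $h$;
2. some controller stabilizes (2.1) for every $h$;
3. some controller is uniformly stabilizing;
4. $\rho(A_1)<1$.

If $A_1$ is invertible, (4.1) is achieved by a law of the form $u(k)=\sum_{j=0}^{J}K_jx(k-j)$.

The controller removes $A_0$ from the characteristic polynomial, even when $m$ is much smaller than $n$. Neither its coefficients nor its memory depend on $h$.

By Proposition 2.4, Theorem 4.2 solves Problem 2.1 with $\ell=0$ for almost every system with $m\ge3$. For $m=2$, it covers almost every system in which $CE$ has a real eigenvalue, and so almost every system with $r$ odd. Section 6.2 shows that the remaining two-input case is a true exception.

In continuous time, feedback can be made faster than the delayed term. Both the spectral condition and the exception then disappear.

**Theorem 4.3 (Continuous Time).** Consider

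$$\dot x(t)=A_0x(t)+A_1x(t-h)+Bu(t).\tag{4.2}$$

Suppose that, for some $a>0$, items 1 and 2 of Assumption 2.2 hold with $A_0$ replaced by $A_0+aI$. Then one finite-dimensional LTI state feedback makes (4.2) exponentially stable for every real $h\ge0$. In particular, this holds for almost every system with $m\ge2$.

An input delay in (2.1) fixes further Taylor coefficients of $T$, and a single input fixes eigenvalues of $T$ at further points. Both cases reduce to spectral interpolation, which we treat by similarity scaling in the manner of Bercovici, Foias and Tannenbaum [18].

**Theorem 4.4 (Known Input Delay).** Let Assumption 2.2 hold, and suppose that $r$ is odd or that Assumption 2.3 holds. Let $\mathcal F$ be the block lower-triangular Toeplitz matrix whose first block column is $CE,CA_0E,\dots,CA_0^\ell E$. A uniformly stabilizing controller exists if and only if

$$\|\mathcal D\mathcal F\mathcal D^{-1}\|<1$$

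for some real invertible block lower-triangular Toeplitz matrix $\mathcal D$ with the same block sizes.

**Theorem 4.5 (Single Input).** Let $m=1$ and $\ell=0$. Let $(A_0,B)$ be controllable and let $CE$ have distinct eigenvalues. Suppose that the zeros of $\kappa=\det[G,FG,\dots,F^{r-1}G]$ in $\overline{\mathbb D}$ are simple and satisfy $0<|d|<1$.

Let $(d_i,\lambda_i)$ list the pairs $(0,\lambda)$ with $\lambda$ an eigenvalue of $CE$, together with the points of $\mathbb D\times\mathbb C$ at which $\Pi$ loses rank. A uniformly stabilizing controller exists if and only if there are vectors $y_i\in\mathbb C^r$, with conjugate vectors at conjugate pairs, such that

$$\left[\frac{(1-\bar\lambda_i\lambda_j)\,y_i^*y_j}{1-\bar d_id_j}\right]_{i,j}>0.\tag{4.3}$$

## 5. Handling Varying Delays and Noisy Data

A uniformly stabilizing controller also tolerates a delay that changes.

**Proposition 5.1 (Switching Delays).** For each uniformly stabilizing controller there is a constant $c_*$ with the following property. For every $\bar h$, the loop is exponentially stable under all sequences $h(k)\in\{0,\dots,\bar h\}$ whose successive changes are at least $c_*(\bar h+1)$ steps apart.

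Now let $\Theta=[B\ \ A_1\ \ A_0]$ be unknown. As in [3], a trajectory is recorded at a constant delay $h_0\ge1$, which is either known or determined by the test in [3, Sec. V]. Let $W_0$ have the columns $\operatorname{col}(u(k-\ell),x(k-h_0),x(k))$, and let $X_+$ have the columns $x(k+1)$. We use the data conditions of [3]:

$$\operatorname{rank}W_0=m+2n,\qquad\|X_+-\Theta W_0\|\le\alpha.\tag{5.1}$$

Put $\hat\Theta=X_+W_0^\dagger=[\hat B\ \ \hat A_1\ \ \hat A_0]$ and $\varepsilon=\alpha\|W_0^\dagger\|$. For a controller that uniformly stabilizes a model $\Theta$, define

$$\gamma(\Theta)=\max_{|d|,|\zeta|\le1}\left\|\Psi\,\mathcal U(d,\zeta)^{-1}\begin{bmatrix}I\\0\end{bmatrix}\right\|,\qquad\Psi=\begin{bmatrix}0&d^\nu I\\\zeta I&0\\dI&0\end{bmatrix}.$$

**Corollary 5.2 (Design from One Experiment).** Let (5.1) hold.

1. Suppose that $\alpha=0$ and that $\hat\Theta$ satisfies the hypotheses of Theorem 4.2. Then a controller for all delays exists if and only if $\rho(\hat A_1)<1$, and Theorem 4.2 applied to $\hat\Theta$ provides one.
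2. If a controller uniformly stabilizes $\hat\Theta$ and $\varepsilon\gamma(\hat\Theta)<1$, it uniformly stabilizes every model consistent with (5.1).
3. Every controller that uniformly stabilizes the true system with $\varepsilon\gamma(\Theta)<1/2$ passes the test in item 2.

No bound on the delay during operation enters these conditions.

## 6. Examples

### 6.1 Memory is needed, and arbitrary switching is excluded

Consider

$$\begin{aligned}x_1(k+1)&=2x_1(k)+x_2(k-h)+u(k),\\x_2(k+1)&=10x_1(k)+\tfrac14x_1(k-h).\end{aligned}$$

Assumption 2.2 holds, and $A_1$ has eigenvalues $\pm\frac12$. The law

$$u(k)=-2x_1(k)-40x_2(k)+400x_1(k-1)$$

gives

$$p(d,\zeta)=\det\begin{bmatrix}1-400d^2&40d-\zeta\\-10d-\zeta/4&1\end{bmatrix}=1-\frac{\zeta^2}{4}.$$

It therefore stabilizes the system for every $h$.

No static gain $u=k_1x_1+k_2x_2$ stabilizes even $h=1$. The characteristic polynomial is then

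$$z^4-(2+k_1)z^3-10k_2z^2-(10+k_2/4)z-\tfrac14.$$

Stability would require $|10k_2|<6$ and $|10+k_2/4|<4$, which are incompatible.

Finally, no causal controller, linear or not, withstands arbitrary switching of $h(k)\in\{0,1\}$. Put $b_k=x_1(k)-x_1(k-1)$ and $a_k=x_2(k)-x_2(k-1)$, and start with $b_0=0$ and $a_0\ne0$. Once $u(k)$ is fixed, one of the two delays gives $|b_{k+1}|\ge|a_k|/2$. Choose that delay at each step.

The second state equation gives $|a_{k+1}|\ge10|b_k|-|b_{k-1}|/4$ for $k\ge1$. Hence $|b_{k+2}|\ge5|b_k|-|b_{k-1}|/8$. Since $b_1\ne0$, the supremum of $|b_k|$ cannot be finite.

### 6.2 The two-input exception

For $\theta=\pm1$, consider

$$\begin{aligned}x_1(k+1)&=\tfrac\theta2x_2(k-h)+u_1(k),\\x_2(k+1)&=10x_3(k)+\tfrac12x_1(k-h)+u_2(k),\\x_3(k+1)&=x_1(k-h)+u_2(k).\end{aligned}$$

With $C=[I_2\ \ 0]$, $X_0=I$ and $Y_0=0$, we have

$$F=\begin{bmatrix}0&\theta/2\\\frac12+10d&0\end{bmatrix},\qquad G=\begin{bmatrix}1&0\\0&1+10d\end{bmatrix}.$$

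For both signs, Assumption 2.2 holds and $\rho(A_1)=\frac12$.

For $\theta=1$, the eigenvalues of $CE$ are real. The choice

$$Q=\begin{bmatrix}-20-200d&-10-600d-4000d^2\\0&20\end{bmatrix}$$

gives $\operatorname{tr}T=0$ and $\det T=-\frac14$. Thus (3.2) stabilizes the system for all delays.

For $\theta=-1$, no controller does so. Suppose that one did. By Lemma A.1 below, $Q$ and $T$ are analytic in $\mathbb D$ and $\rho(T(d))\le1$ there. The discriminant $\Delta=(\operatorname{tr}T)^2-4\det T$ then satisfies $|\Delta|\le4$ and $\Delta(0)=-1$. Schwarz's lemma gives $|\Delta(d)+1|\le5|d|$, so $T(d)$ has no real eigenvalue for $-\frac15<d\le0$.

On the other hand, $T_{21}=\frac12+10d+d(1+10d)Q_{21}$ equals $\frac12$ at $d=0$ and $-\frac12$ at $d=-\frac1{10}$. At some point in between, $T$ is real and triangular. This is a contradiction.

The failure persists for all nearby $(A_0,B,E,C)$. The matrix $C(I-dA_0)^{-1}B$ still has a real left null vector $\eta$ near $(0,1)$ at a real point $d_1$ near $-\frac1{10}$. There $\eta^\top T(d_1)=\eta^\top C(I-d_1A_0)^{-1}E$ for every such controller. The same argument applies with $\eta^\top T\eta^\perp$ in place of $T_{21}$.

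## 7. Conclusions

For almost every discrete-time system with at least three inputs and no input delay, the only obstacle to stabilization under an unknown constant state delay is $\rho(A_1)\ge1$. In continuous time, almost every multi-input system has no obstacle at all. The controller can be obtained from one experiment and does not use the delay during operation.

The construction may have high order and large gains, and we give no bound on its conditioning. Other open questions are the exceptional two-input case, multi-input systems that violate Assumption 2.2, and several independent delays.

## Appendix

**Proof of Proposition 2.4.** We count dimensions over $\mathbb C$, which suffices because a proper algebraic subset meets the real parameter space in a proper algebraic subset. First discard the parameters for which:

- $E$ or $C$ has rank below $r$;
- $(A_0,B)$ or $(CE,CB)$ is uncontrollable;
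- $CE$ has a multiple eigenvalue, or $\operatorname{rank}CB<\min(m,r)$.

This settles items 1 and 3 of Assumption 2.2, and item 2 at $d=0$. It also gives $q(0)=\min(m,r)$.

Let $d\ne0$, and let $(\eta^\top,\xi^\top)\ne0$ annihilate $\Pi(d,\lambda)$. Then

$$\eta^\top(I-dA_0)+\xi^\top C=0,\qquad\eta^\top B=0,\qquad\eta^\top E+\lambda\xi^\top=0.$$

We have $\eta\ne0$ because $C$ has full row rank. These are therefore $n+m+r$ independent affine conditions on $(A_0,B,E)$. The triple $(d,\lambda,[\eta:\xi])$ ranges over a set of dimension $n+r+1$. Hence item 2 fails only on a set of codimension at least $m-1$.

If $q(d)<\min(2,r)$ with $d\ne0$, the first two equations hold on a subspace of dimension $j=\max(1,r-1)$. The map $(\eta,\xi)\mapsto\eta$ is injective on this subspace, so it imposes $j(n+m)$ independent conditions. The point $d$ and the subspace range over a set of dimension at most $1+j(n+1)$. The resulting codimension is at least $j(m-1)-1$, which is positive for $m\ge3$. ∎

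**Proof of Lemma 3.1.** The matrix $[I-dA_0,\ -d^\nu B]$ has full row rank at every $d$. It can therefore be completed by a block row $[-Y_0,\ X_0]$ to a unimodular matrix $U$. Since $U(0)$ is block triangular, we may normalize $X_0(0)=I$, and then $\det U=1$.

Let $[\Phi,\ \tilde N]$ and $[\Phi',\ N']$ be the block rows of $U^{-1}$. Then

$$(I-dA_0)\Phi=I+d^\nu B\Phi',\qquad(I-dA_0)\tilde N=d^\nu BN',\qquad N'(0)=I.$$

This gives $\tilde N=d^\nu N$ with $N(0)=B$, and the congruence for $F$.

For $d\ne0$, compute the rank of

$$\begin{bmatrix}I-dA_0&-d^\nu B&E&0\\-Y_0&X_0&0&I_m\\C&0&\lambda I&0\end{bmatrix}$$

in two ways. Elimination with $I_m$ gives $m+\operatorname{rank}\Pi$. The Schur complement of $U$ gives $n+m+\operatorname{rank}[\lambda I-F,\ G]$. Deleting the third block column gives $\operatorname{rank}G=q(d)$ in the same way. At $d=0$, both identities follow from $(F(0),G(0))=(CE,CB)$.

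For any controller,

$$\mathcal U(d,0)U^{-1}=\begin{bmatrix}I&0\\S&R\end{bmatrix},\qquad\det R=p(d,0).$$

Hence $T=F-d^\nu GR^{-1}SE$, which proves item 2. The controller (3.2) has $R=I$ and $S=-QE^\dagger$, which proves item 3. ∎

**Proof of Theorem 3.2.** Let $\bar q$ be the normal rank of $G$. Steps 1–4 assume $\bar q\ge2$, so that $r\ge2$. A condition on $v\in\mathbb C^m$ is *generic* if it holds outside a proper algebraic subset. Finitely many generic conditions can be met by a real vector.

*Step 1: one link of a chain.* For constant real vectors $v_i$, define

$$x_1=Gv_0,\qquad x_{i+1}=Fx_i+d^\nu Gv_i\quad(i\ge1).$$

Put $x_0=0$. At a point $d$ where $x_1,\dots,x_i$ are independent, let

$$S_i=\operatorname{span}(x_1,\dots,x_i),\qquad V_i=S_i+\operatorname{span}(Fx_i)+\operatorname{im}G,\qquad q_i=\dim V_i-i.$$

By construction,

$$FS_i\subset V_i,\qquad S_{i+1}+\operatorname{im}G=V_i,\qquad V_{i+1}=V_i+\operatorname{span}(Fx_{i+1}).\tag{A.1}$$

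Fix $d\ne0$ and $i<r$. As $v_i$ ranges over $\mathbb C^m$, the vector $x_{i+1}$ ranges over $Fx_i+\operatorname{im}G$. We record three facts.

- **(F1)** $q_i\ge1$. Otherwise $S_i$ would be a proper $F$-invariant subspace containing $\operatorname{im}G$, contrary to controllability.
- **(F2)** The set of $v_i$ with $x_{i+1}\in S_i$ is empty or affine of codimension $q_i$. Indeed, if it is nonempty, then $G$ has rank $q_i$ modulo $S_i$.
- **(F3)** If $x_{i+1}\notin S_i$, then $q_{i+1}\ge q_i-1$. For generic $v_i$, $q_{i+1}=\min(q_i,r-i-1)$.

Fact (F3) follows from (A.1) when $V_i=\mathbb C^r$. Otherwise we must show that $Fx_{i+1}\notin V_i$ for some $v_i$, and hence for generic $v_i$. If this failed, then $F^2x_i\in V_i$ and $F\operatorname{im}G\subset V_i$. Together with $FS_i\subset V_i$, this would make $V_i$ a proper invariant subspace containing $\operatorname{im}G$.

*Step 2: the whole chain.* We choose $v_0,\dots,v_{r-2}$ successively so that:

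- **(P1)** for $i\le r-1$, the vectors $x_1,\dots,x_i$ are independent at every $d\in\mathbb C$;
- **(P2)** for $i\le r-2$, $q_i(d)\ge\min(\bar q,r-i)$ for all but finitely many $d$;
- **(P3)** in case (b), for $i\le r-2$, $q_i(d)\ge2$ for every real $d\ne0$.

All three hold for $i=0$. Since $F(0)$ is cyclic and $(F(0),G(0))$ is controllable, the pair $(F(0),G(0)v_0)$ is controllable for generic $v_0$ [19]. We impose this condition. As $x_j(0)=F(0)^{j-1}G(0)v_0$, property (P1) then holds at $d=0$ for all later choices.

Suppose that the properties hold for some $i\le r-2$. Consider the set of pairs $(d,v_i)$ with $d\ne0$ and $x_{i+1}(d)\in S_i(d)$. By (P2) and (F2), all but finitely many of its fibres over $d$ have dimension at most $m-2$. By (F1), the others have dimension at most $m-1$. The set therefore has dimension at most $m-1$, and a generic $v_i$ avoids its projection. This proves (P1) for $i+1$.

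Now let $i+1\le r-2$. Impose the generic equality of (F3) at one nonzero point where (P2) holds. Since $\dim V_{i+1}$ is the rank of a polynomial matrix, (P2) follows for $i+1$.

In case (b), we have $r-i\ge3$ and $\bar q\ge3$, so $q_i\ge3$ outside a finite set. There $q_{i+1}\ge2$ by (F3). At the finitely many real nonzero points of the exceptional set, impose the generic equality of (F3). This proves (P3) for $i+1$.

*Step 3: the last link.* By (P1), there is a polynomial vector $e$ such that $W=[x_1,\dots,x_{r-1},e]$ is unimodular. Let $\eta^\top$ be the last row of $W^{-1}$, and put $c=\eta^\top Fx_{r-1}$. The choice of $v_0$ gives $c(0)\ne0$. After replacing $e$ by $-e$ if necessary, $c(0)>0$.

By (A.1), $\eta^\top G\ne0$ exactly where $q_{r-2}=2$. Let $g$ be the greatest common divisor of the entries of $\eta^\top G$. Then $g\not\equiv0$ by (P2). In case (b), (P3) shows that $g$ has no real zero other than possibly $0$. By (F1) with $i=r-1$, the polynomials $c$ and $dg$ are coprime.

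Choose $j$ with $2j\ge\max(\nu,\deg c)$, and set

$$\delta=c+\mu\,d^{2j}g^2,\qquad\mu>0.$$

Then $\delta$ and $dg$ are coprime. A multiple zero of $\delta$ can occur only if $\mu$ is a critical value of the nonconstant rational function $-c/(d^{2j}g^2)$. We exclude these finitely many values. In case (b), the function $c/(d^{2j}g^2)$ is bounded below on $\mathbb R\setminus\{0\}$, and we take $\mu$ so large that $\delta>0$ on $\mathbb R$.

In both cases, $\chi(d,\cdot)$ has a real root at every real zero of $\delta$. At each zero of $\delta$, select a root of $\chi(d,\cdot)$, taking real roots at real zeros and conjugate roots at conjugate zeros. Interpolation gives a real polynomial $f_0$ with $\chi(d,f_0(d))\equiv0\pmod\delta$.

Since $d^\nu g$ is invertible modulo $\delta$, Bézout's identity gives $u',u''\in d^\nu\mathbb R[d]^m$ with

$$\eta^\top(Fx_{r-1}+Gu')=\delta,\qquad f:=\eta^\top(Fe+Gu'')\equiv f_0\pmod\delta.$$

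Define the polynomial matrix $L$ by $Lx_i=d^\nu v_i$ for $1\le i\le r-2$, $Lx_{r-1}=u'$ and $Le=u''$. Then $L\equiv0\pmod{d^\nu}$. The matrix

$$H=W^{-1}(F+GL)W$$

is upper Hessenberg, with subdiagonal $(1,\dots,1,\delta)$ and last diagonal entry $f$. Moreover, $W^{-1}Gv_0=e_1$, the first unit vector.

*Step 4: the coefficients.* For a vector $y$,

$$\det(\lambda I-H-e_1y^\top)=\det(\lambda I-H)-\sum_{i=1}^ry_ib_i,\qquad b=\operatorname{adj}(\lambda I-H)e_1.$$

By the Hessenberg form, $b_r=\delta$. For $i<r$, the entry $b_i$ is the characteristic polynomial of the trailing $(r-i)\times(r-i)$ block of $H$, so it is monic of degree $r-i$. Modulo $\delta$, the polynomials $b_1,\dots,b_{r-1}$, $\det(\lambda I-H)$ and $\chi$ all vanish at $\lambda=f$.

The difference $\det(\lambda I-H)-\chi$ has degree below $r$ in $\lambda$ and is divisible by $d^\nu$. Successive elimination of leading terms writes it as

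$$\sum_{i<r}y_ib_i+y_0,\qquad y_0,\dots,y_{r-1}\in d^\nu\mathbb R[d].$$

Substituting $\lambda=f$ shows that $\delta$ divides $y_0$. Put $y_r=y_0/\delta$, which is divisible by $d^\nu$ because $\delta(0)\ne0$. Then $d^\nu Q=L+v_0y^\top W^{-1}$ assigns $\chi$.

*The case $\bar q=1$.* Write $G=g_1g_2^\top$ with polynomial vectors $g_1,g_2$. Controllability implies that $g_2$ has no zero, so $g_2^\top v_0=1$ for some polynomial vector $v_0$. It also implies that $W=[g_1,Fg_1,\dots,F^{r-1}g_1]$ is unimodular. Step 4 now applies with $L=0$ and $\delta=1$. ∎

**Lemma A.1.** Let $R>0$, and suppose that $\rho_h^{\,h+1}\le R$ for infinitely many $h$. Then $p(d,0)\ne0$ and $\rho(T(d))\le R$ for all $d\in\mathbb D$.

**Proof.** Let $h\to\infty$ through these values. The function $p(d,d^{h+1})$ has no zero in $|d|<R^{-1/(h+1)}$. It converges to $p(d,0)$ locally uniformly in $\mathbb D$, and $p(0,0)=1$. By Hurwitz's theorem, $p(d,0)$ has no zero in $\mathbb D$.

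Take $|d_0|=1$ with $p(d_0,0)\ne0$, and choose $(h+1)$th roots of unity $\omega_h\to d_0$. The functions

$$w\mapsto p\big(\omega_he^{w/(h+1)},e^w\big)$$

have no zero in $\operatorname{Re}w<-\log R$. They converge locally uniformly to $p(d_0,e^w)\not\equiv0$. By Hurwitz's theorem and (3.1), $\rho(T(d_0))\le R$.

The coefficients of $\det(\lambda I-T(d))$ are thus rational, analytic in $\mathbb D$, and bounded on the unit circle outside a finite set. They have no pole in $\overline{\mathbb D}$. The companion matrix $\Gamma(d)$ of this polynomial has spectral radius at most $R$ on the circle. For $R'>R$, compactness gives $k$ with $\|\Gamma(d)^k\|\le R'^k$ on the circle. The maximum principle extends this bound to $\mathbb D$. Now let $R'\downarrow R$. ∎

**Proof of Theorem 4.1.** Lemma A.1 at $d=0$ gives the inequality, because $\rho(CE)=\rho(A_1)$.

Suppose that the loop is stable for infinitely many $h$. Lemma A.1 applies with $R=1$, so $\rho(A_1)\le1$. Assume that $CE$ has an eigenvalue $\lambda_0$ of modulus one. For $s>1$, the function $\det(s\lambda_0I-T(d))$ has no zero in $\mathbb D$. Its limit as $s\downarrow1$ vanishes at $d=0$, and hence vanishes identically by Hurwitz's theorem.

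Therefore $p(d,1/\lambda_0)\equiv0$. For every $h$, the solutions of $d^{h+1}=1/\lambda_0$ then give closed-loop poles on the unit circle. This is a contradiction. ∎

**Proof of Theorem 4.2.** By Lemma 3.1, $(F(d),G(d))$ is controllable for every $d$, and $F(0)=CE$ is cyclic. Apply Theorem 3.2 with $\nu=1$ and $\chi=\det(\lambda I-CE)$. A real eigenvalue of $CE$ gives (a), and Assumption 2.3 gives (b). The controller (3.2) then has

$$p(d,\zeta)=\det(I-\zeta CE)=\det(I-\zeta A_1).$$

The formula for $\rho_h$ and the implications $4\Rightarrow3\Rightarrow2\Rightarrow1$ follow. Theorem 4.1 gives $1\Rightarrow4$.

The coefficient of $\zeta^n$ in $p$ is $\det(-A_1)\det X$. If $A_1$ is invertible, (4.1) forces $\det X=1$. Then $X^{-1}Y$ is polynomial, and $u=X^{-1}Yx$ has the same $p$. ∎

**Proof of Theorem 4.3.** Put $d=1/(s+a)$. Then

$$sI-A_0-e^{-hs}A_1=(s+a)\big[I-d(A_0+aI)-de^{-hs}A_1\big].$$

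Apply Lemma 3.1 to $A_0+aI$ with $\nu=1$. Morse's theorem [9] implies that, if $(F(d),G(d))$ is controllable for every $d\in\mathbb C$, there is a polynomial $Q_1$ such that $F+GQ_1$ is nilpotent. Define the polynomial $Q$ by $dQ=(1-(1-ad)^J)Q_1$. Then

$$dT=d(F+GQ_1)-d(1-ad)^JGQ_1.$$

The set $\Omega=\{1/(s+a):\operatorname{Re}s\ge0\}\cup\{0\}$ is compact, and $|1-ad|<1$ on $\Omega\setminus\{0\}$. The second term therefore tends to zero uniformly on $\Omega$ as $J\to\infty$. The spectral radius is uniformly continuous on bounded sets, so $\rho(dT(d))<1$ on $\Omega$ for large $J$. Hence

$$p(d,de^{-hs})=\det\big(I-e^{-hs}dT(d)\big)\ne0\qquad(\operatorname{Re}s\ge0,\ h\ge0).$$

Implement (3.2) with chains of filters $1/(s+a)$. This is a proper finite-dimensional controller because $X(0)=I$. A characteristic root with $\operatorname{Re}s\ge0$ would give a nonzero vector in the kernel of $\mathcal U(d,de^{-hs})$, so there is no such root. The closed loop is of retarded type and is therefore exponentially stable. The last claim follows from Proposition 2.4. ∎

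**Lemma A.2.** For a uniformly stabilizing controller, there is a real rational $D$ such that $D$ and $D^{-1}$ have no pole in $\overline{\mathbb D}$ and $\|DTD^{-1}\|_\infty<1$.

**Proof.** By (3.1), $T$ has no pole in $\overline{\mathbb D}$ and $\rho(T)<1$ there. Choose $k$ with $\|T^k\|<1$ on the unit circle. On the circle, the matrix $P=\sum_{j=0}^{k-1}(T^j)^*T^j$ is real rational and satisfies $P\ge I$ and

$$P-T^*PT=I-(T^k)^*T^k>0.$$

A real rational matrix that is finite and positive definite on the circle factors there as $D^*D$, with $D$ and $D^{-1}$ real rational and free of poles in $\overline{\mathbb D}$ [20]. The factor of $P$ has the required property. ∎

**Proof of Theorem 4.4.** For necessity, take $D$ from Lemma A.2 and form $\mathcal D$ from its first $\nu$ Taylor coefficients. Since $T\equiv F\pmod{d^\nu}$, the Toeplitz section of $DTD^{-1}$ is $\mathcal D\mathcal F\mathcal D^{-1}$. Its norm is at most $\|DTD^{-1}\|_\infty<1$.

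For sufficiency, let $D$ be the polynomial whose coefficients form $\mathcal D$. The matrix Carathéodory–Fejér theorem [21] states that the least supremum norm of an analytic function with $\nu$ prescribed initial coefficients is the norm of their Toeplitz matrix. It gives an analytic $Z\equiv DFD^{-1}\pmod{d^\nu}$ with $\|Z\|_\infty<1$.

Averaging $Z(d)$ with $\overline{Z(\bar d)}$ makes the coefficients real. Taking a high-order Fejér mean and restoring the first $\nu$ coefficients makes $Z$ polynomial, with norm still below one. Theorem 3.2 assigns $\chi=\det(\lambda I-Z)$, by (a) if $r$ is odd and by (b) otherwise. The resulting $p=\det(I-\zeta Z(d))$ has no zero for $|d|,|\zeta|\le1$. ∎

**Proof of Theorem 4.5.** We use the tangential Nevanlinna–Pick theorem [22]. If the vectors attached to each node are independent, then (4.3) holds exactly when there is a rational $Z$, analytic on $\overline{\mathbb D}$, with $\|Z\|_\infty<1$ and $Z(d_i)y_i=\lambda_iy_i$ for all $i$.

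At a simple zero $d_i$ of $\kappa$, the reachable subspace of $(F(d_i),G(d_i))$ has codimension one. There is thus exactly one uncontrollable eigenvalue, which is $\lambda_i$ by Lemma 3.1. For a uniformly stabilizing controller, each listed $\lambda_i$ is therefore an eigenvalue of $T(d_i)$. Eigenvectors of $Z=DTD^{-1}$, with $D$ from Lemma A.2, give (4.3).

Conversely, let (4.3) hold. Its diagonal block at $d=0$ shows that the vectors at that node are independent. Take an interpolant $Z$, made real by averaging as above. The function

$$\psi=\big[\det(\lambda I-F)-\det(\lambda I-Z)\big]/d$$

has coefficients analytic on $\overline{\mathbb D}$, since $Z(0)$ and $CE$ have the same distinct eigenvalues. We solve $Q\operatorname{adj}(\lambda I-F)G=\psi$ by comparing coefficients of $\lambda$.

This linear system has determinant $\pm\kappa$. At a zero $d_i$ of $\kappa$, its range is the hyperplane of polynomials that vanish at $\lambda_i$, and this hyperplane contains $\psi(d_i,\cdot)$. The zeros of $\kappa$ are simple, so Cramer's rule gives a real rational solution $Q$ with no pole in $\overline{\mathbb D}$. Then $\rho(F+dGQ)=\rho(Z)<1$ on $\overline{\mathbb D}$. A close polynomial approximation of $Q$ preserves this inequality, and (3.2) gives the controller. ∎

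**Proof of Proposition 5.1.** The matrix $\mathcal U^{-1}$ is analytic near the closed bidisc. Hence

$$\mathcal U(d,\zeta)^{-1}=\sum_{i,j\ge0}M_{ij}d^i\zeta^j,\qquad\|M_{ij}\|\le c_1\sigma^{2(i+j)},$$

for some $0<\sigma<1$. Let $n_0$ be the degree of $\mathcal U(d,0)$, taken to be at least one, and let $J=n_0(\bar h+1)$. Put $z=\operatorname{col}(x,u)$ and $|z|_k=\max_{k-J<j\le k}\|z(j)\|$. None of the constants $c_i$ below depends on $\bar h$.

Suppose that the delay equals $h\le\bar h$ from time $k_0$ on. The past then acts as a forcing term $w$, supported on $k_0<k\le k_0+J$, with $\|w(k)\|\le c_2|z|_{k_0}$. For $k>k_0$,

$$z(k)=\sum_{i,j}M_{ij}\,w\big(k-i-j(h+1)\big).$$

Only terms with $i+j\ge(k-k_0-J)/(\bar h+1)$ contribute. Summing them gives

$$|z|_k\le c_3\,\sigma^{(k-k_0)/(\bar h+1)}|z|_{k_0}.$$

Choose $c_*$ with $c_3\sigma^{c_*/2}\le1$. Each complete interval of constant delay, of length $\tau$, then multiplies $|z|$ by at most $\sigma^{\tau/(2\bar h+2)}$. The first and the current interval each contribute at most an extra factor $c_3$. ∎

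**Proof of Corollary 5.2.** Every model consistent with (5.1) satisfies $\|\Theta-\hat\Theta\|\le\varepsilon$. For $\alpha=0$, this gives $\Theta=\hat\Theta$, and item 1 follows from Theorem 4.2.

The first block row of $\mathcal U$ is $[I\ \ 0]-\Theta\Psi$. Let $M$ be the matrix inside the norm that defines $\gamma$. Changing the model by $\Gamma$ multiplies $p$ by $\det(I-\Gamma M)$ and replaces $M$ by $M(I-\Gamma M)^{-1}$. Thus uniform stability is preserved whenever $\|\Gamma\|\gamma<1$, which proves item 2.

Starting instead from the true system gives $\gamma(\hat\Theta)\le\gamma(\Theta)/(1-\varepsilon\gamma(\Theta))$. This is less than $1/\varepsilon$ when $\varepsilon\gamma(\Theta)<1/2$, which proves item 3. ∎
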